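\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Bes}{\dot{\mathrm{B}}}
\newcommand{\TL}{\dot{\mathrm{F}}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Fractional Integration under Inhomogeneous Constraints]{Fractional Integration of Measures under Inhomogeneous Differential Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

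\begin{abstract}
We show that the optimal Lorentz estimate of Hernandez and Spector for Riesz potentials of divergence free fields is a special case of an inequality which holds for every finite vector measure:
\[
\|I_\alpha F\|_{L^{d/(d-\alpha),1}}\leq C\big(\|F\|_{M_b}+\|I_{\alpha+1}\Div F\|_{L^{d/(d-\alpha),1}}\big).
\]
The divergence can be replaced by any cocancelling operator $L$, and the Lorentz scale by the Besov or Triebel--Lizorkin scale. This gives bounded solutions of Hodge systems in critical spaces with second exponent up to and including infinity. The same method yields an atomic decomposition of $L$-free measures in every dimension below the critical one. From it we obtain $L^1$ trace inequalities whose threshold is optimal for operators of constant rank.
\end{abstract}

\maketitle

\section{Introduction}

Given a divergence free field $J$ on $\R^3$, the system
\begin{align}\label{system}
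\curl Z=J,\qquad \Div Z=0
\end{align}
is solved by $Z=\curl(-\Delta)^{-1}J$. Bourgain and Brezis \cite{BB07} proved that if $J=F+\sum_i\partial_iH_i$, then
\begin{align}\label{BBstrong}
\|Z\|_{L^{3/2}}\leq C\big(\|F\|_{L^1}+\|H\|_{L^{3/2}}\big).
\end{align}
For $H=0$, Hernandez and Spector \cite{HS} improved the left-hand side to the norm of $L^{3/2,1}$. They deduced this from their main theorem, which states that for $\alpha\in(0,d)$ the Riesz potential $I_\alpha=(-\Delta)^{-\alpha/2}$ satisfies
\begin{align}\label{HSineq}
\|I_\alpha F\|_{L^{d/(d-\alpha),1}(\R^d)}\leq C\|F\|_{L^1(\R^d)}\qquad\text{if }\Div F=0.
\end{align}
Stolyarov \cite{St22} extended \eqref{HSineq} to all cocancelling constraints and to the Besov--Lorentz scale.

The inequalities \eqref{BBstrong} and \eqref{HSineq} are strong in different ways. The second has the optimal Lorentz exponent, but $F$ must satisfy the constraint exactly. In the first, $F$ need not be divergence free, and it cannot be made so by projection, because the Leray projection is unbounded on $L^1$. In this paper we prove an inequality with both features.

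Let $d\geq2$ and let $L=\sum_{|\gamma|=m}L_\gamma\partial^\gamma$, $m\geq1$, be an operator with constant real matrix coefficients acting on $\R^N$-valued distributions on $\R^d$. Put $L(\xi)=\sum L_\gamma\xi^\gamma$. Following Van Schaftingen \cite{VS13}, $L$ is \emph{cocancelling} if $\bigcap_\xi\ker L(\xi)=\{0\}$. We write $\|F\|$ for the total variation of a finite measure $F\in M_b(\R^d;\R^N)$, and we define
\[
I_{\alpha+m}LF:=L(\Rz)I_\alpha F\in L^{d/(d-\alpha),\infty},
\]
where $\Rz=\nabla I_1$ is the vector of Riesz transforms. Our main result is

\begin{theorem}\label{main}
Let $L$ be cocancelling, $\alpha\in(0,d)$, $p=d/(d-\alpha)$ and $1\leq q<\infty$. There is a constant $C=C(L,\alpha,q)$ such that
\begin{align}\label{mainineq}
\|I_\alpha F\|_{L^{p,q}}\leq C\big(\|F\|+\|I_{\alpha+m}LF\|_{L^{p,q}}\big)
\end{align}
for every $F\in M_b(\R^d;\R^N)$.
\end{theorem}

The inequality \eqref{HSineq} is the case $L=\Div$, $q=1$, $LF=0$. Dirac masses show that cocancellation is necessary. For the system \eqref{system} we obtain

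\begin{theorem}\label{divcurl}
Let $F\in M_b(\R^3;\R^3)$ and $H_1,H_2,H_3\in L^{3/2,1}(\R^3;\R^3)$, and suppose that $J=F+\sum_i\partial_iH_i$ is divergence free. Then \eqref{system} has a solution with
\[
\|Z\|_{L^{3/2,1}}\leq C\big(\|F\|+\|H\|_{L^{3/2,1}}\big).
\]
\end{theorem}

The proof of Theorem \ref{main} also applies to homogeneous Besov and Triebel--Lizorkin spaces. On the latter scale we can take second exponent $1$ on the left and $\infty$ on the right.

\begin{theorem}\label{besov}
Under the hypotheses of Theorem \ref{main},
\begin{align}
\|F\|_{\Bes^{-\alpha}_{p,q}}&\leq C\big(\|F\|+\|LF\|_{\Bes^{-\alpha-m}_{p,q}}\big),\label{besovineq}\\
\|F\|_{\TL^{-\alpha}_{p,1}}&\leq C\big(\|F\|+\|LF\|_{\TL^{-\alpha-m}_{p,\infty}}\big).\label{TLineq}
\end{align}
\end{theorem}

By duality these estimates produce bounded solutions of Hodge systems. Here $\dd$ is the exterior derivative, and homogeneous spaces are taken modulo polynomials.

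\begin{theorem}\label{hodge}
Let $1\leq l\leq d-1$, $\alpha\in(0,d)$ and $1<r\leq\infty$. Let $\mathcal Y$ be one of the spaces $I_\alpha(L^{d/\alpha,r})$, $\Bes^{\alpha}_{d/\alpha,r}$, $\TL^{\alpha}_{d/\alpha,r}$. For every $l$-form $v\in\mathcal Y$ there is an $l$-form $Y$ with
\[
\dd Y=\dd v,\qquad \|Y\|_{L^\infty}+\|Y\|_{\mathcal Y}\leq C\|v\|_{\mathcal Y}.
\]
In particular, every $f\in L^{d,\infty}(\R^d)$ is the divergence of a bounded field $Y$ with $\nabla Y\in L^{d,\infty}$, and every divergence free $f\in L^{3,\infty}(\R^3;\R^3)$ is the curl of such a field.
\end{theorem}

When $LF=0$ we can go past the Lorentz scale in another direction. For an open set $\Omega\subset\R^d$, let $\Pos(\Omega)$ be the set of \emph{non-negative} Radon measures $\mu$ on $\Omega$ such that $L(e\mu)=0$ in $\Omega$ for some unit vector $e\in\R^N$. Define
\[
\kappa(L):=\inf\{\dim_{\mathcal H}E:\ E\text{ Borel},\ \mu(E)>0\text{ for some }\Omega\text{ and some }\mu\in\Pos(\Omega)\}.
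\]
For cocancelling operators $1\leq\kappa(L)\leq d$, see Lemma \ref{growth}. We say that $L$ has constant rank if the rank of $L(\xi)$ is the same for all $\xi\neq0$.

\begin{theorem}\label{trace}
Let $L$ be cocancelling and $\alpha\in(0,d)$. If $\alpha>d-\kappa(L)$, then
\begin{align}\label{traceineq}
\int_{\R^d}|I_\alpha F|\,d\nu\leq C\|F\|\sup_{x\in\R^d,\,r>0}\frac{\nu(B_r(x))}{r^{d-\alpha}}
\end{align}
for all $F\in M_b(\R^d;\R^N)$ with $LF=0$ and all non-negative Radon measures $\nu$. If $L$ has constant rank, then \eqref{traceineq} fails for $\alpha<d-\kappa(L)$. If in addition $m=1$, it fails for $\alpha=d-\kappa(L)$. For closed $l$-forms, $1\leq l\leq d-1$, it holds if and only if $\alpha>l$.
\end{theorem}

We compare these statements with the closest earlier results. First, for $LF=0$, Theorems \ref{main} and \ref{besov} are contained in \cite{St22}. Second, for $LF\neq0$, the inequality \eqref{mainineq} was known in Lebesgue spaces ($q=p$) in two situations: for $\alpha=1$ \cite{BB07,VS13}, and, very recently, for Hodge systems and all $\alpha$ \cite{Dai}, see also \cite{Ars1}. Third, for Hodge systems Ars\'enio \cite{Ars2} has proved the Besov estimate for $2\leq p\leq q<\infty$ and the estimate in $\TL_{p,q}$ for $2\leq q\leq p$. None of the results with $LF\neq0$ reaches $q=1$, the exponent in \eqref{HSineq}. Finally, Theorem \ref{trace} was known for gradients and for divergence free fields \cite{RSS}, that is, for $l=1$ and $l=d-1$. To our knowledge it is new for $2\leq l\leq d-2$ and for general $L$. The problem is raised in \cite[Section 1.1]{SS}.

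Let us describe the proofs. The $L^1$ norm of the Poisson extension of $F$ is monotone in the height. We distribute its total increase among the dyadic cubes, and call the share of a cube its defect. Each cube is then of one of three types:
\begin{enumerate}
\item[I.] The defect is at least a fixed fraction of the mass of the cube.
\item[II.] The defect and $LF$ are both small compared with the mass.
\item[III.] The defect is small but $LF$ is not.
\end{enumerate}
Cubes of Type I have summable masses. On a cube of Type II the field is close to $e\mu$ with $\mu\in\Pos$, so its mass spreads over many subcubes, and the contribution of these subcubes can be absorbed. Cubes of Type III satisfy a Carleson condition governed by a maximal function of $LF$.

The use of a convexity defect, and the comparison with non-negative measures of constant direction, come from the martingale model of Ayoush, Stolyarov and Wojciechowski \cite{ASW} and from Stolyarov's adaptation of it to the heat extension \cite{St22}. With the Poisson kernel, whose tails vary slowly, the comparison holds on every cube of Type II, and the graph constructions of \cite{St22,St26} are not needed. This is what allows us to add the third type. The way we sum over that type is modelled on the comparison of Riesz potentials and fractional maximal functions by Muckenhoupt and Wheeden \cite{MW}.

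If $LF=0$ there are no cubes of Type III, and the local analysis gives a structure theorem. Call a real measure $a$ a \emph{$\beta$-atom} if it is supported in a closed cube $Q$, of side $\ell(Q)$, and
\[
a(Q)=0,\qquad |a|(Q)\leq1,\qquad |a|(B_r(x))\leq(r/\ell(Q))^\beta\quad\text{for all }x,r.
\]

\begin{theorem}\label{atomic}
Let $0<\beta<\kappa(L)$. There is a constant $C=C(L,\beta)$ with the following property. If $F\in M_b(\R^d;\R^N)$ and $LF=0$, then each component of $F$ is the weak-star limit of a sequence of finite sums $\sum_i\lambda_ia_i$, where the $a_i$ are $\beta$-atoms and $\sum_i|\lambda_i|\leq C\|F\|$.
\end{theorem}

Thus $L$-free measures belong to the dimension stable spaces $DS_\beta$ of Spector and Stolyarov \cite{SS} for all $\beta<\kappa(L)$. For the divergence \cite{HS} and for gradients \cite{SSS}, geometric arguments also give the endpoint $\beta=\kappa(L)$, which our method does not reach.

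The paper is organized as follows. Section \ref{history} discusses earlier work. Section \ref{prelim} fixes notation and introduces the mass and defect of a cube. Section \ref{local} contains the local estimates. In Section \ref{packingsec} we prove a packing lemma and deduce Theorem \ref{atomic}. The remaining theorems are proved in Section \ref{proofs}.

\section{Historical Remarks}\label{history}

For an exact constraint, the Lebesgue space version of \eqref{HSineq} with $\alpha=1$ is due to Bourgain and Brezis \cite{BB04,BB07}. Van Schaftingen obtained the Lorentz exponents $q>1$ \cite{VS10} and identified cocancellation as the relevant condition \cite{VS13}. The exponent $q=1$ was asked for in \cite[Open Problem 1]{BB07}. Hernandez and Spector \cite{HS} reached it by cutting the loops in Smirnov's decomposition into loops with linear ball growth, and their method has been carried over to Hodge systems on $\R^d$ and on compact manifolds \cite{HRS,GHS}. Stolyarov's theorem \cite{St22} covers every closed, translation and dilation invariant space of tempered distributions which contains no Dirac masses. An anisotropic version appears in \cite{St26}. We consider only isotropic differential constraints.

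Estimates with $LF\neq0$ are dual to the existence of solutions which are bounded and also have the critical regularity. The first of these were proved in \cite{BB03,BB07} by a nonlinear approximation scheme. The scheme was extended to Triebel--Lizorkin spaces in \cite{BMR,BRWY}, which give Theorem \ref{hodge} on that scale when $r<\infty$ and $d/\alpha>d-l$. Maz'ya \cite{Maz} treated a Hilbert space case directly. The papers \cite{Ars1,Ars2,Dai} work on the dual side. They use cancellation in nonlinear integrals of the potential, as in Stolyarov's proof of Maz'ya's $\Phi$-inequalities \cite{St24}. Our argument uses neither of these techniques.

For gradients, the trace inequality \eqref{traceineq} follows from work of Maz'ya, Meyers--Ziemer and Adams, see \cite{RSS,SS}. For divergence free fields it was derived in \cite{RSS} from the decomposition of \cite{HS}. Gmeineder, Rai\c{t}\u{a} and Van Schaftingen \cite{GRVS} obtained traces in $L^s(\nu)$, $s>1$, for all elliptic cancelling operators. Martingale analogues of \eqref{traceineq} are proved in \cite{ASW,St25}. The dimension of constrained measures is studied in \cite{RW,ADHR,AR,St23}. For first order operators it is given by the rank formula \eqref{rank} below, which is that of \cite{AR}. No general formula is known in higher order, and we do not provide one. Theorem \ref{trace} shows that, for operators of constant rank, the dimension problem and the trace problem have the same threshold, see Remark \ref{dimension}.

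\section{Preliminaries}\label{prelim}

Let $\D_k$ be the family of half-open dyadic cubes of side $2^{-k}$, which we say have generation $k$, and let $\D=\bigcup_{k\in\mathbb Z}\D_k$. For $Q\in\D$, let $\D_n(Q)$ be the family of dyadic subcubes of side $2^{-n}\ell(Q)$, and let $3Q$ be the open concentric cube of side $3\ell(Q)$. We put $Q_0=[0,1)^d$. The mean of $\phi$ over $Q$ is $\av{\phi}{Q}$, and $\M$ is the uncentered maximal operator over cubes. Constants $C$ may depend on $d$, $L$ and the exponents. We write $C_n$ if they also depend on an integer $n$ which is still to be chosen.

We use the following standard facts for $1<p<\infty$ and $1\leq q\leq\infty$, see \cite{Gra}. The space $L^{p,q}$ has an equivalent norm, with $\|\one_E\|_{L^{p,q}}=c|E|^{1/p}$. This norm is comparable to the supremum of the pairings with the unit ball of $L^{p',q'}$. By interpolation, the Riesz transforms and the operators $\phi\mapsto(\M|\phi|^r)^{1/r}$, $1\leq r<p$, are bounded on $L^{p,q}$. If $\Delta_k$ are the Littlewood--Paley projections to $|\xi|\sim2^k$, the norms of $\Bes^s_{p,q}$ and $\TL^s_{p,q}$ are those of $(2^{ks}\Delta_kf)_k$ in $\ell^q(L^p)$ and $L^p(\ell^q)$. For $q<\infty$ the dual spaces are $\Bes^{-s}_{p',q'}$ and $\TL^{-s}_{p',q'}$, see \cite{Tri}.

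Let $P_t(x)=c_dt(t^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, so that $\widehat{P_t}(\xi)=e^{-t|\xi|}$. For $F\in M_b(\R^d;\R^N)$ put $F_t=P_t*F$. Then
\begin{align}\label{riesz}
I_\alpha F=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}F_t\,dt,\qquad
|I_\alpha F|\leq I_\alpha^+F:=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}|F_t|\,dt.
\end{align}
We will prove \eqref{mainineq} and \eqref{traceineq} with $I_\alpha^+F$ on the left. In particular, \eqref{riesz} defines $I_\alpha F$ at $\nu$-almost every point in \eqref{traceineq}.

The function $t^{\alpha+m}LF_t$ is the convolution of $I_{\alpha+m}LF$ with $t^{-d}\Psi(\cdot/t)$, where $\widehat\Psi(\xi)=|\xi|^{\alpha+m}e^{-|\xi|}$. Since $|\Psi(x)|\leq C(1+|x|)^{-d-\alpha-m}$, we have
\begin{align}\label{maxL}
\sup_{t>0}t^{\alpha+m}|LF_t|\leq C\M(I_{\alpha+m}LF).
\end{align}

\begin{definition}
Let $Q\in\D$ have side $\ell$. For $j\geq1$ and $s=2^{-j}\ell$ set
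\[
\delta_j(Q)=\int_Q\big(P_{\ell-s}*|F_s|-|F_\ell|\big)\,dx,\qquad
\varepsilon_j(Q)=\ell^m\int_{3Q}|LF_s|\,dx.
\]
The \emph{mass} and the \emph{defect} of $Q$ are
\[
\rho(Q)=\int_Q|F_\ell|\,dx,\qquad \delta(Q)=\sum_{j\geq1}j^{-3}\delta_j(Q).
\]
\end{definition}

The integrand of $\delta_j(Q)$ is non-negative, because $F_\ell=P_{\ell-s}*F_s$. All four quantities are unchanged if we translate and dilate $Q$ to $Q_0$ and push $F$ forward by the same map. Let $x_Q$ be the center of $Q$ and put $\omega_Q(y)=(1+|y-x_Q|/\ell)^{-d-1}$. The property of the Poisson kernel that we need is
\begin{align}\label{harnack}
C^{-1}\omega_Q(y)\leq\ell^dP_t(x-y)\leq C\omega_Q(y)\qquad(x\in Q,\ y\in\R^d,\ \ell/2\leq t\leq2\ell).
\end{align}

\begin{lemma}\label{basic}
For every $F\in M_b(\R^d;\R^N)$ and $k\in\mathbb Z$,
\begin{align}\label{total}
\sum_{Q\in\D_k}\rho(Q)\leq\|F\|,\qquad\sum_{Q\in\D}\delta(Q)\leq2\|F\|.
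\end{align}
If $Q\in\D$ has side $\ell$ and $j\geq1$, then, with constants depending only on $d$,
\begin{align}\label{finer}
\sum_{R\in\D_j(Q)}\rho(R)\leq C\int_{\R^d}\omega_Q|F_{2^{-j}\ell}|\,dy\leq C\big(\rho(Q)+j^3\delta(Q)\big).
\end{align}
If $\psi$ is Lipschitz, vanishes outside $3Q$, and $|\psi|+\ell|\nabla\psi|\leq1$, then
\begin{align}\label{bump}
\Big|\int\psi\,dF\Big|\leq C\big(\rho(Q)+\delta(Q)\big).
\end{align}
\end{lemma}

\begin{proof}
The numbers $A_k=\|F_{2^{-k}}\|_{L^1}=\sum_{\D_k}\rho(Q)$ are non-decreasing in $k$ and at most $\|F\|$. Since $\sum_{\D_k}\delta_j(Q)=A_{k+j}-A_k$, telescoping gives $\sum_\D\delta_j(Q)\leq j\|F\|$. This proves \eqref{total}.

The sum in \eqref{finer} equals $\int_Q|F_s|$ with $s=2^{-j}\ell$, which gives the first inequality. The second follows from \eqref{harnack} and $\int_QP_{\ell-s}*|F_s|=\rho(Q)+\delta_j(Q)$.

For \eqref{bump} we may take $Q=Q_0$. Let $0<s\leq1$. At every point, $|\psi-P_s*\psi|\leq2\int P_s(y)|y|^{1/2}dy=Cs^{1/2}$. For $|x|\geq4\sqrt d$ we have $\psi(x)=0$ and $|P_s*\psi(x)|\leq Cs|x|^{-d-1}$. Hence $|\psi-P_s*\psi|\leq Cs^{1/2}\omega_Q$. Because $F_{2s}=P_s*F_s$,
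\[
\int\psi\,dF=\int\psi F_{1/2}\,dx+\sum_{j\geq2}\int(\psi-P_{2^{-j}}*\psi)F_{2^{-j}}\,dx.
\]
By \eqref{finer}, this is bounded in norm by $C\sum_{j\geq1}2^{-j/2}(\rho(Q)+j^3\delta(Q))$.
\end{proof}

\section{Local Estimates for Cubes}\label{local}

In this section we prove two non-concentration estimates for measures in $\Pos$, and then a lemma which transfers them to $F$. The first estimate is a quantitative form, for non-negative measures, of the dimension bound of Roginskaya and Wojciechowski \cite{RW}.

\begin{lemma}\label{growth}
Let $L$ be cocancelling. If $\mu\in\Pos(3Q)$ and $R\in\D_n(Q)$, then $\mu(R)\leq C2^{-n}\mu(3Q)$. In particular $\kappa(L)\geq1$.
\end{lemma}

\begin{proof}
Take $Q=Q_0$ and let $L(e\mu)=0$ with $|e|=1$. By cocancellation and compactness, $c:=\min_{|e'|=1}\max_{|\xi|=1}|L(\xi)e'|>0$. Choose unit vectors $\xi$ and $z$ such that the scalar polynomial $\pi=z\cdot L(\cdot)e$ satisfies $\pi(\xi)\geq c$. Then $\pi(\partial)\mu=0$ in $3Q_0$.

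Fix $\chi\in C_c^\infty(3Q_0)$ with $\chi\geq\one_{Q_0}$. Let $\theta\in C_c^\infty(\R)$ be non-negative, with $\theta(\xi\cdot x)\geq1$ for $x\in R$ and $\int\theta\leq C2^{-n}$. Let $\Theta$ solve $\Theta^{(m)}=\theta$ with zero initial data at the origin. For $j<m$ and $x\in3Q_0$ we have $|\Theta^{(j)}(\xi\cdot x)|\leq C2^{-n}$. By the Leibniz rule,
\[
0=\int\pi(\partial)\big[\chi(x)\Theta(\xi\cdot x)\big]\,d\mu
=\pi(\xi)\int\chi(x)\theta(\xi\cdot x)\,d\mu+O\big(2^{-n}\mu(3Q_0)\big).
\]
The first term on the right is at least $c\mu(R)$.
\end{proof}

The second estimate makes the definition of $\kappa(L)$ uniform. It is needed only for Theorems \ref{trace} and \ref{atomic}. The chaining of blocks of scales in its proof is in the spirit of the local entropy averages of Hochman and Shmerkin \cite{HoSh}.

\begin{lemma}\label{uniform}
Let $0<\beta<\kappa(L)$ and $\tau>0$. For all sufficiently large $n$, depending only on $L,\beta,\tau$, the following holds. If $\mu\in\Pos(3Q)$ and $E$ is a union of at most $2^{n\beta}$ cubes of $\D_n(Q)$, then $\mu(E)\leq\tau\mu(3Q)$.
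\end{lemma}

\begin{proof}
Fix $\gamma\in(\beta,\kappa(L))$. Let $H_j(Q)$ be the union of those $R\in\D_j(Q)$ for which $\mu(R)>2^{-j\gamma}\mu(Q)$. There are at most $2^{j\gamma}$ such cubes.

We claim that for each $\sigma>0$ there is $j_0$ such that every finite $\mu\in\Pos(3Q)$ satisfies
\begin{align}\label{onescale}
\mu(H_j(Q))\leq\sigma^2\mu(3Q)\quad\text{for some }1\leq j\leq j_0.
\end{align}
If not, there are probability measures $\mu_i\in\Pos(3Q_0)$ whose sets $H_j^i=H_j(Q_0)$ satisfy $\mu_i(H^i_j)>\sigma^2$ for all $j\leq i$. Pass to a subsequence along which the unit vectors converge, $\mu_i\to\mu$ weakly-star, and for each $j$ the sets $H^i_j$ are eventually equal to a fixed set $H_j$. Then $\mu\in\Pos(3Q_0)$ is finite, and $\mu(\overline{H_j})\geq\sigma^2$ because $\overline{H_j}$ is a compact subset of $3Q_0$. The set $\limsup_j\overline{H_j}$ therefore has positive $\mu$-measure. Its Hausdorff dimension is at most $\gamma$, which contradicts $\gamma<\kappa(L)$.

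To prove the lemma we may assume that its cube is $Q_0$, that $\mu(3Q_0)=1$, and that $n\geq j_0$. We select cubes recursively, starting with $Q_0$. To a selected cube $Q$ of generation less than $n$ we assign an integer $j(Q)$, and we select all cubes of $\D_{j(Q)}(Q)$. If $\mu(Q)\leq\sigma\mu(3Q)$ we take $j(Q)=1$. Otherwise we take $j(Q)$ from \eqref{onescale}, which applies because $3Q\subset3Q_0$. In both cases the set $H(Q)=H_{j(Q)}(Q)$ satisfies
\[
j(Q)\mu(H(Q))\leq\sigma\mu(3Q)+\sigma j(Q)\mu(Q).
\]
In the following sums $Q$ runs over the selected cubes of generation less than $n$. Put $B=\sum j(Q)\one_{H(Q)}$. Since $\sum\one_{3Q}\leq3^dn$ and $\sum j(Q)\one_Q\leq n+j_0$, we obtain
\[
\int B\,d\mu\leq(3^d+2)\sigma n.
\]

Follow the selected cubes containing a point $x\in Q_0$ down to the last one of generation at most $n$. Its generation exceeds $n-j_0$. The step from $Q$ to the next cube multiplies the measure by at most $2^{-\gamma j(Q)}$, unless $x\in H(Q)$. Hence the cube of $\D_n$ containing $x$ has measure at most $2^{-\gamma(n-j_0-B(x))}$. Fix $\lambda>0$ with $\gamma(1-\lambda)>\beta$, and split $E$ according to whether $B>\lambda n$. This gives
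\[
\mu(E)\leq(3^d+2)\sigma/\lambda+2^{\gamma j_0}\,2^{-n(\gamma(1-\lambda)-\beta)}.
\]
It remains to choose $\sigma$ small and then $n$ large.
\end{proof}

In the transfer lemma it is essential that $C_0$ does not depend on $n$.

\begin{lemma}\label{approx}
There is $C_0=C_0(d)$ such that for all $n\geq1$ and $\tau>0$ one can find $\eta=\eta(L,n,\tau)\in(0,1)$ with the following property. If $F\in M_b(\R^d;\R^N)$ and $Q\in\D$ satisfy
\[
\delta(Q)<\eta\rho(Q)\quad\text{and}\quad\varepsilon_n(Q)<\eta\rho(Q),
\]
then there is $\mu\in\Pos(3Q)$ with
\[
\mu(3Q)\leq C_0\rho(Q),\qquad\sum_{R\in\D_n(Q)}|\rho(R)-\mu(R)|\leq\tau\rho(Q).
\]
\end{lemma}

\begin{proof}
Take $Q=Q_0$ and $s=2^{-n}$. If no $\eta$ works, there are measures $F^i$ for which the conclusion fails, with $\rho(Q_0)=1$, $\delta(Q_0)\to0$ and $\varepsilon_n(Q_0)\to0$.

By \eqref{finer}, the integrals $\int\omega_{Q_0}|F^i_{s/2}|$ are bounded. We have $F^i_s=P_{s/2}*F^i_{s/2}$, and $(P_{s/2}+|\nabla P_{s/2}|)(x-y)\leq C_n\omega_{Q_0}(y)$ for $x\in3Q_0$. By the Arzel\`a--Ascoli theorem, a subsequence of $F^i_s$ converges uniformly on $3Q_0$ to a function $g$. Since $\varepsilon_n(Q_0)\to0$, we have $Lg=0$ in $3Q_0$. Since $n^3\delta(Q_0)\to0$, the estimate \eqref{finer} gives $\int_{3Q_0}|g|\leq C_0(d)$.

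Choose $x_i\in Q_0$ at which the integrand of $\delta_n(Q_0)$ is at most its mean, and a unit vector $e_i$ with $e_i\cdot F^i_1(x_i)=|F^i_1(x_i)|$. Then
\[
\int_{\R^d}P_{1-s}(x_i-y)\big(|F^i_s(y)|-e_i\cdot F^i_s(y)\big)\,dy\leq n^3\delta(Q_0)\to0.
\]
The bracket is non-negative, and the kernel is bounded below on $3Q_0$. If $e$ is a limit point of $(e_i)$, it follows that $|g|=e\cdot g$, that is, $g=e|g|$. Thus $\mu=|g|\,dx$ belongs to $\Pos(3Q_0)$. It satisfies the conclusion for large $i$ in the subsequence, a contradiction.
\end{proof}

\section{The Packing Lemma and Atomic Decomposition}\label{packingsec}

Throughout this section $LF=0$ and $0<\beta<\kappa(L)$. We first show that the masses are summable over any family of cubes which is $\beta$-dimensional at all scales.

\begin{lemma}\label{packing}
Let $\St\subset\D$ be a finite family such that
\begin{align}\label{carleson}
\sum_{S\in\St,\,S\subset Q}\ell(S)^\beta\leq2\ell(Q)^\beta\quad\text{for every }Q\in\D.
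\end{align}
Then $\sum_{S\in\St}\rho(S)\leq C\|F\|$, where $C=C(L,\beta)$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ with $\beta+\gamma<\kappa(L)$, and let $C_1=C_0+1$. Choose $K>0$ and then $\tau\in(0,1)$ so that
\[
C_12^{-\gamma K}\leq\tfrac14,\qquad C_12^{\beta K}\tau\leq\tfrac14.
\]
Take $n$ from Lemma \ref{uniform} for the pair $(\beta+\gamma,\tau)$, take $\eta$ from Lemma \ref{approx} for $(n,\tau)$, and put $\theta=K/n$. Define
\[
w(Q)=\tfrac12\ell(Q)^{-\beta}\sum_{S\in\St,\,S\subset Q}\ell(S)^\beta.
\]
Then $0\leq w\leq1$, $w\geq\frac12$ on $\St$, and $\sum_{R\in\D_n(Q)}w(R)\leq2^{n\beta}w(Q)$. We claim that for every $Q\in\D$,
\begin{align}\label{contraction}
\sum_{R\in\D_n(Q)}\rho(R)w(R)^\theta\leq\tfrac12\rho(Q)w(Q)^\theta+C\delta(Q).
\end{align}

If $\delta(Q)\geq\eta\rho(Q)$, this follows from \eqref{finer}. Otherwise Lemma \ref{approx} applies, and the cubes of $\D_n(Q)$ have total mass at most $C_1\rho(Q)$. At most $2^{n(\beta+\gamma)}$ of them satisfy $w(R)>2^{-n\gamma}w(Q)$. By Lemmas \ref{uniform} and \ref{approx}, these exceptional cubes have total mass at most $C_1\tau\rho(Q)$, and each has $w(R)\leq2^{n\beta}w(Q)$. So the left-hand side of \eqref{contraction} is at most
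\[
\big(C_12^{-\gamma K}+C_1\tau2^{\beta K}\big)\rho(Q)w(Q)^\theta,
\]
which proves the claim.

The sum $\Sigma=\sum_{Q\in\D}\rho(Q)w(Q)^\theta$ is finite. Indeed, $\rho\leq\|F\|$, and $w$ is supported on the cubes containing a member of $\St$ and is $O(\ell(Q)^{-\beta})$. Summing \eqref{contraction} over $\D$ and using \eqref{total} gives $\Sigma\leq\frac12\Sigma+C\|F\|$. The lemma follows because $w\geq\frac12$ on $\St$.
\end{proof}

We now prove Theorem \ref{atomic} by duality. A test function will be split into a bounded part and a sum of bumps indexed by a family satisfying \eqref{carleson}. This is a $\beta$-dimensional variant of the decomposition of $BMO$ functions by Garnett and Jones \cite{GJ}. The seminorm that appears is closely related to the $BMO^\beta$ seminorm of Chen and Spector \cite{CS}.

\begin{proof}[Proof of Theorem \ref{atomic}]
For real $\phi\in C_0(\R^d)$ let $[\phi]=\sup\int\phi\,da$, the supremum being over all $\beta$-atoms. It suffices to prove
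\begin{align}\label{dual}
\Big|\int\phi\,dF\Big|\leq C\|F\|\,[\phi].
\end{align}
Indeed, the Hahn--Banach theorem then places each component of $F$ in $C\|F\|$ times the weak-star closed convex hull of the atoms, and the weak-star topology is metrizable on this bounded set. Since $[\phi]\leq\|\phi\|_\infty$, we may assume $\phi\in C_c^\infty$. By homogeneity, translation and dilation, it is enough to prove $|\int\phi\,dF|\leq C\|F\|$ when $[\phi]\leq1$ and $\phi$ is supported in $[\frac13,\frac23]^d$.

Let $\zeta$ be a mollifier supported in $B_{1/4}(0)$, and put $\phi_k=\phi*2^{kd}\zeta(2^k\cdot)$. For $k\geq0$ these functions vanish outside $Q_0$. Since $\beta\leq d$, a function of mean zero which is supported in a cube $Q$ and bounded by $C/|Q|$ is a bounded multiple of an atom. Consequently
\begin{align}\label{smooth}
|\nabla\phi_k|\leq C2^k,\qquad|\phi_k-\phi_{k-1}|\leq C,\qquad|\phi_k-\av{\phi}{Q}|\leq C\ \text{ on }Q\in\D_k.
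\end{align}
In particular $|\phi_0|\leq C$. Fix $K\geq1$ with $|\phi-\phi_K|\leq1$.

\emph{Step 1: a family of stopping cubes.} We build a finite tree $\St$ of cubes of generation at most $K$, with root $Q_0$. Let $\Lambda$ be a constant to be chosen. Given $S\in\St$, let $R_1,\dots,R_I$ be the maximal dyadic cubes $R\subset S$ of generation at most $K$ with $|\av{\phi}{R}-\av{\phi}{S}|>\Lambda$. If there are none, $S$ has no children.

Otherwise we argue as in Frostman's lemma. Consider the measures $\nu=\sum_ic_i\one_{R_i}dx$, $c_i\geq0$, which satisfy
\begin{align}\label{frostman}
\nu(Q)\leq\ell(Q)^\beta
\end{align}
for the finitely many dyadic $Q\subset S$ that contain some $R_i$. Let $\nu_S$ be one of largest total mass. Because $\beta\leq d$, it satisfies \eqref{frostman} for all $Q\in\D$. By maximality, each $R_i$ lies in a dyadic cube $Q\subset S$ for which \eqref{frostman} is an equality. The children of $S$ are the maximal cubes of this kind. They are disjoint and cover the $R_i$.

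Let $a=\sum_i\operatorname{sgn}(\av{\phi}{R_i}-\av{\phi}{S})c_i\one_{R_i}-c\one_S$, with $c$ chosen so that $\int a=0$. Then $|c||S|\leq\nu_S(S)\leq\ell(S)^\beta$. By \eqref{frostman}, $a/(C_2\ell(S)^\beta)$ is an atom for some $C_2=C_2(d)$. Hence
\[
\Lambda\nu_S(S)\leq\int(\phi-\av{\phi}{S})a\,dx=\int\phi\,a\,dx\leq C_2\ell(S)^\beta.
\]
With $\Lambda=2C_2$, the children $S'$ of $S$ satisfy
\begin{align}\label{halving}
\sum_{S'}\ell(S')^\beta=\nu_S(S)\leq\tfrac12\ell(S)^\beta.
\end{align}
In particular they are proper subcubes, and the construction terminates.

The family $\St$ satisfies \eqref{carleson}. For $Q\supset Q_0$ this follows by iterating \eqref{halving}. If $Q\subsetneq Q_0$, let $S$ be the smallest member of $\St$ strictly containing $Q$. The maximal members $S'$ contained in $Q$ are children of $S$, so $\sum\ell(S')^\beta\leq\nu_S(Q)\leq\ell(Q)^\beta$, and we again iterate \eqref{halving}. Moreover, since the children cover the $R_i$,
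\begin{align}\label{stopped}
|\av{\phi}{Q}-\av{\phi}{S}|\leq\Lambda
\end{align}
whenever $Q\subset Q_0$ has generation at most $K$ and $S$ is the smallest member of $\St$ containing $Q$.

\emph{Step 2: the splitting of $\phi$.} For $S\in\St$ choose $\theta_S$ with $\one_S\leq\theta_S\leq\one_{3S}$ and $|\nabla\theta_S|\leq C/\ell(S)$. For $S\in\St\cap\D_k$ put
\[
\chi_S=\frac{\theta_S}{\max\{1,\sum_{S'\in\St\cap\D_k}\theta_{S'}\}},\qquad\chi_k=\sum_{S\in\St\cap\D_k}\chi_S.
\]
Then $0\leq\chi_k\leq1$, $\chi_k=1$ on each cube of $\St\cap\D_k$, and $|\nabla\chi_S|+|\nabla\chi_k|\leq C2^k$. Define
\[
g_0=\phi_0,\qquad g_k=(1-\chi_k)g_{k-1}+\chi_k\phi_k\quad(1\leq k\leq K).
\]

We claim that $|g_k-\phi_k|\leq C$. Outside $Q_0$ both functions vanish. For $x\in Q_0$, let $S$ be the smallest member of $\St$ of generation at most $k$ that contains $x$, and let $k_0$ be its generation. Then $g_{k_0}(x)=\phi_{k_0}(x)$, so $g_k(x)$ is a convex combination of the numbers $\phi_j(x)$, $k_0\leq j\leq k$. By \eqref{smooth} and \eqref{stopped}, all these numbers are within $\Lambda+C$ of $\av{\phi}{S}$. This proves the claim.

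It follows that $|\phi_k-g_{k-1}|\leq C$. Differentiating the recursion gives $\|\nabla g_k\|_\infty\leq\|\nabla g_{k-1}\|_\infty+C2^k$, and so $|\nabla g_k|\leq C2^k$. Thus for $S\in\St\cap\D_k$, $k\geq1$, the function $\psi_S=\chi_S(\phi_k-g_{k-1})$ vanishes outside $3S$ and satisfies $|\psi_S|+\ell(S)|\nabla\psi_S|\leq C$. Finally,
\[
\phi=(\phi-g_K+g_0)+\sum_{S\in\St\setminus\{Q_0\}}\psi_S,
\]
and the first term is bounded by $C$. By \eqref{bump}, \eqref{total} and Lemma \ref{packing},
\[
\Big|\int\phi\,dF\Big|\leq C\|F\|+C\sum_{S\in\St}\big(\rho(S)+\delta(S)\big)\leq C\|F\|.\qedhere
\]
\end{proof}

\section{Fractional Integration, Hodge Systems and Traces}\label{proofs}

We return to arbitrary $F\in M_b(\R^d;\R^N)$. Of the preceding lemmas, the main theorem uses only Lemmas \ref{basic}, \ref{growth} and \ref{approx}.

\begin{proof}[Proof of Theorem \ref{main}]
Put $b(Q)=\ell(Q)^{\alpha-d}\rho(Q)$ and
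\[
U_k=\sum_{Q\in\D_k}b(Q)\one_Q,\qquad
V_k=\sum_{Q\in\D_k}\ell(Q)^{\alpha-d}\delta(Q)\one_Q,\qquad
G_k=2^{-k(\alpha+m)}|LF_{2^{-k}}|.
\]
Let $G=\sup_kG_k$. Since $\|\one_Q\|_{L^{p,q}}=c\,\ell(Q)^{d-\alpha}$, the triangle inequality and \eqref{total} give
\begin{align}\label{layers}
\sup_k\|U_k\|_{L^{p,q}}+\sum_k\|V_k\|_{L^{p,q}}\leq C\|F\|.
\end{align}
For $2^{-k}\leq t\leq2^{1-k}$ write $F_t=P_{t-s}*F_s$ with $s=2^{-k-1}$. By \eqref{harnack} and \eqref{finer}, $t^\alpha|F_t|\leq C(U_k+V_k)$. Hence $I_\alpha^+F\leq C\sum_k(U_k+V_k)$. In view of \eqref{maxL}, it suffices to prove
\begin{align}\label{goal}
\Big\|\sum_kU_k\Big\|_{L^{p,q}}\leq C\big(\|F\|+\|G\|_{L^{p,q}}\big).
\end{align}

Fix $r$ with $\max\{1,(d-1)/\alpha\}<r<d/\alpha=p'$, so that $\vartheta:=\alpha-(d-1)/r>0$. Let $n$ be an integer to be chosen, and take $\eta$ from Lemma \ref{approx} with $\tau=2^{-n}$. We estimate $U_{k+n}$ on a cube $Q\in\D_k$ according to its type.

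\emph{Type I: $\delta(Q)\geq\eta\rho(Q)$.} By \eqref{finer},
\begin{align}\label{type1}
U_{k+n}\leq C_nV_k\quad\text{on }Q.
\end{align}

\emph{Type II: $\delta(Q)<\eta\rho(Q)$ and $\varepsilon_n(Q)<\eta\rho(Q)$.} Lemmas \ref{approx} and \ref{growth} give
\[
\max_{R\in\D_n(Q)}\rho(R)\leq C2^{-n}\rho(Q),\qquad\sum_{R\in\D_n(Q)}\rho(R)\leq C\rho(Q),
\]
with $C$ independent of $n$. Equivalently, $U_{k+n}\leq C2^{n(d-1-\alpha)}b(Q)$ on $Q$ and $\av{U_{k+n}}{Q}\leq C2^{-n\alpha}b(Q)$. Raising these bounds to the powers $1/r$ and $1/r'$ and multiplying, we find
\begin{align}\label{type2}
\av{U_{k+n}^{r'}}{Q}^{1/r'}\leq C2^{-n\vartheta}b(Q).
\end{align}

\emph{Type III: $\delta(Q)<\eta\rho(Q)\leq\varepsilon_n(Q)$.} By \eqref{finer} and the definition of $\varepsilon_n$,
\begin{align}\label{type3}
U_{k+n}\leq C_nb(Q)\quad\text{and}\quad b(Q)\leq C_n\M G_{k+n}\quad\text{on }Q.
\end{align}
Using \eqref{finer} at every depth $j$, we also obtain the Carleson condition
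\begin{align}\label{type3sum}
\sum_{R\in\D,\,R\subset Q}b(R)|R|\leq C\ell(Q)^\alpha\sum_{j\geq0}2^{-j\alpha}\big(\rho(Q)+j^3\delta(Q)\big)\leq Cb(Q)|Q|\leq C_n\int_Q\M G.
\end{align}

Now fix $K\geq1$ and a non-negative $\phi\in L^{p',q'}$. Let $\mathcal T$ be the family of Type III cubes of generation $k$ with $|k|\leq K$. For $\lambda>0$, the maximal cubes $Q\in\mathcal T$ with $\av{\phi}{Q}>\lambda$ are disjoint and lie in $\{\M\phi>\lambda\}$. Applying \eqref{type3sum} to them gives
\begin{align*}
\sum_{Q\in\mathcal T}b(Q)\int_Q\phi
&=\int_0^\infty\sum_{Q\in\mathcal T,\ \av{\phi}{Q}>\lambda}b(Q)|Q|\,d\lambda\\
&\leq C_n\int_0^\infty\int_{\{\M\phi>\lambda\}}\M G\,dx\,d\lambda=C_n\int\M G\,\M\phi.
\end{align*}
On a cube $Q\in\D_k$ of Type II, H\"older's inequality and \eqref{type2} give
\[
\int_QU_{k+n}\phi\leq C2^{-n\vartheta}b(Q)|Q|\av{\phi^r}{Q}^{1/r}\leq C2^{-n\vartheta}\int_QU_k(\M\phi^r)^{1/r}.
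\]
Put $W=\sum_{|k|\leq K}U_k$ and $W'=\sum_{|k|\leq K}U_{k+n}$. Adding the contributions of the three types, we get
\[
\int W'\phi\leq C_n\sum_k\int V_k\phi+C2^{-n\vartheta}\int W(\M\phi^r)^{1/r}+C_n\int\M G\,\M\phi.
\]
Since $r<p'$, all the maximal operators here are bounded on the relevant Lorentz spaces. Also $W\leq W'+U_{-K}+\dots+U_{-K+n-1}$. Duality and \eqref{layers} therefore yield
\[
\|W\|_{L^{p,q}}\leq C2^{-n\vartheta}\|W\|_{L^{p,q}}+C_n\big(\|F\|+\|G\|_{L^{p,q}}\big).
\]
The left-hand side is finite by \eqref{layers}. Choose $n$ so that $C2^{-n\vartheta}\leq\frac12$, absorb the first term, and let $K\to\infty$. This proves \eqref{goal}.
\end{proof}

In the next proofs, identities between Fourier multipliers hold at first only modulo polynomials. We remove the polynomials with the following observation. A polynomial vanishes if it is a finite sum of derivatives, of any order $\geq0$, of finite measures and of $L^{s,\infty}$ functions with $1<s<\infty$, and of first derivatives of bounded functions. Indeed, the mollifications of such a sum tend to zero uniformly as the scale tends to infinity.

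\begin{proof}[Proof of Theorem \ref{divcurl}]
Let $A=I_1F+\sum_i\Rz_iH_i\in L^{3/2,\infty}$ and $Z=\Rz\times A$. Since $\Div J=0$, a computation with symbols shows that $\Rz\cdot A=0$ and that $Z$ solves \eqref{system}. The first identity says that $I_2\Div F=-\sum_i\Rz\cdot\Rz_iH_i$, whose norm in $L^{3/2,1}$ is at most $C\|H\|_{L^{3/2,1}}$. Theorem \ref{main} now bounds $I_1F$ in $L^{3/2,1}$, and hence also $A$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{besov}]
We keep the notation from the proof of Theorem \ref{main}. The function $\Delta_kF$ is the convolution of $F_{2^{-k-1}}$ with a fixed Schwartz function dilated to scale $2^{-k}$. By \eqref{finer},
\begin{align}\label{LP1}
2^{-k\alpha}|\Delta_kF|\leq C(U_k+V_k).
\end{align}
Next, write $LF_{2^{-k}}=\sum_jP_{2^{-k}}*\Delta_jLF$. On the annulus $|\xi|\sim1$, each derivative of the symbol $2^{(j-k)(\alpha+m)}e^{-2^{j-k}|\xi|}$ is $O(2^{-|j-k|})$. Therefore
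\begin{align}\label{LP2}
G_k\leq C\sum_j2^{-|j-k|}\M\big(2^{-j(\alpha+m)}\Delta_jLF\big).
\end{align}
In particular $G\leq C\M(\sup_j2^{-j(\alpha+m)}|\Delta_jLF|)$. So \eqref{TLineq} follows from \eqref{LP1}, together with \eqref{layers} and \eqref{goal} in $L^{p,p}=L^p$.

Since $r'>p$, the estimates \eqref{type1}, \eqref{type2} and \eqref{type3} give
\[
\|U_{k+n}\|_{L^p}\leq C2^{-n\vartheta}\|U_k\|_{L^p}+C_n\|V_k\|_{L^p}+C_n\|G_{k+n}\|_{L^p}.
\]
Take the $\ell^q$ norm over $|k|\leq K$, use \eqref{layers} for the $V_k$ and for the first $n$ layers $U_k$, and absorb as before. The result is
\[
\|(U_k)\|_{\ell^q(L^p)}\leq C\big(\|F\|+\|(G_k)\|_{\ell^q(L^p)}\big).
\]
Now \eqref{LP1}, \eqref{LP2} and Young's inequality for sequences give \eqref{besovineq}.
\end{proof}

The passage to bounded solutions is the duality argument of \cite{BB07}.

\begin{proof}[Proof of Theorem \ref{hodge}]
Let $p=d/(d-\alpha)$ and $q=r'$. Then $\mathcal Y$ is the dual of the space $X=(-\Delta)^{\alpha/2}L^{p,q}$, $\Bes^{-\alpha}_{p,q}$ or $\TL^{-\alpha}_{p,q}$, respectively. The codifferential $\dd^*$ is cocancelling on $l$-forms, since a form of degree $l\geq1$ whose contraction with every vector vanishes is zero.

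Consider the subspace of pairs of $l$-forms $(F,H)\in L^1\times X$ with $\dd^*(F+H)=0$. As $\dd^*F=-\dd^*H$, Theorems \ref{main} and \ref{besov} show that
\[
\|F+H\|_X\leq C\big(\|F\|_{L^1}+\|H\|_X\big).
\]
Extend the functional $(F,H)\mapsto\langle v,F+H\rangle$ from this subspace to $L^1\times X$. The extension is given by a pair $(Y,Y')\in L^\infty\times\mathcal Y$ of norm at most $C\|v\|_{\mathcal Y}$. Let $\phi$ range over Schwartz forms with all moments zero. The pairs $(\phi,-\phi)$ show that $Y=Y'$ modulo polynomials, and the pairs $(\dd^*\phi,0)$ show that $\dd Y=\dd v$.

For the last assertion, identify $f$ with a closed form and take $\alpha=1$, $r=\infty$ and $v=\dd^*(-\Delta)^{-1}f$. The polynomials in $\nabla Y$ and in $\dd Y-f$ vanish by the observation above.
\end{proof}

It remains to treat the trace inequality. Its deduction from an atomic decomposition follows \cite{RSS,SS}.

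\begin{proof}[Proof of Theorem \ref{trace}]
\emph{Sufficiency.} Choose $\beta$ with $d-\alpha<\beta<\kappa(L)$, and let $\nu(B_r(x))\leq r^{d-\alpha}$ for all balls. Let $a$ be a $\beta$-atom on a unit cube centered at the origin. Ball growth gives $|P_t*a|\leq C\min\{t^{\beta-d},t^{-d}\}$. Cancellation gives $|P_t*a(x)|\leq Ct(t+|x|)^{-d-2}$ for $|x|\geq\sqrt d$. Hence $I_\alpha^+a(x)\leq C(1+|x|)^{\alpha-d-1}$, and so $\int I_\alpha^+a\,d\nu\leq C$. By translation and dilation, this last bound holds for every atom. Weak-star convergence implies pointwise convergence of Poisson extensions, so Theorem \ref{atomic} and Fatou's lemma give $\int I_\alpha^+F\,d\nu\leq C\|F\|$.

\emph{A necessary condition.} Suppose $L$ has constant rank. Let $\mu\in\Pos(\Omega)$ with $L(e\mu)=0$, and let $\chi\in C_c^\infty(\Omega)$ be non-negative. By the Leibniz rule, $L(e\chi\mu)=\sum_{|\gamma|<m}\partial^\gamma\sigma_\gamma$ for some finite measures $\sigma_\gamma$. The Moore--Penrose inverse $L(\xi)^\dagger$ is smooth and homogeneous of degree $-m$ on $\R^d\setminus\{0\}$. Take a real even $\zeta\in C_c^\infty$ equal to one near the origin, and define
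\[
\widehat F=(1-\zeta)\big(\mathrm{Id}-L(\xi)^\dagger L(\xi)\big)\widehat{e\chi\mu}.
\]
Then $LF=0$ and $F=e\chi\mu+f$, where $f$ is a finite sum of smooth Fourier multipliers of order at most $-1$ applied to finite measures. Their kernels are $O(|x|^{1-d})$ and decay rapidly \cite[Chapter VI, \S4]{Stein}. Thus $f\in L^s$ for $1\leq s<d/(d-1)$. Fix such an $s$ with $1<s<d/\alpha$.

Let $\nu$ have a bounded density and satisfy
\begin{align}\label{admissible}
\nu(\R^d)\leq C,\qquad\nu(B_r(x))\leq Cr^{d-\alpha}\quad\text{for all }x,r.
\end{align}
Then $\|P_t*\nu\|_{L^1}\leq C$ and $\|P_t*\nu\|_{L^\infty}\leq C\min\{t^{-\alpha},t^{-d}\}$. Interpolating and using \eqref{riesz}, we get $\|I_\alpha\nu\|_{L^{s'}}\leq C$. By Fubini's theorem,
\[
\int e\cdot I_\alpha F\,d\nu\geq\int\chi\,I_\alpha\nu\,d\mu-C\|f\|_{L^s}.
\]
So \eqref{traceineq} fails if $\int\chi I_\alpha\nu\,d\mu$ is unbounded over such measures $\nu$.

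\emph{Failure for $\alpha<d-\kappa(L)$.} Put $\beta=d-\alpha$. There are $\mu\in\Pos(\Omega)$ and a compact set $E\subset\Omega$ with $\mu(E)>0=\mathcal H^\beta(E)$. Take $\chi=1$ on $E$ and set $r_1=1$. Given $r_j$, consider the finite covers of $E$ by dyadic cubes $S$ with $\sum\ell(S)^\beta\leq r_j^\beta$, and let $\mathcal U_j$ be one with the fewest cubes. Let $r_{j+1}$ be half of the smallest side occurring in $\mathcal U_j$, so that $r_{j+1}\leq r_j/2$.

By minimality the cubes of $\mathcal U_j$ are disjoint. Those inside a given $Q\in\D$ satisfy $\sum\ell(S)^\beta\leq\ell(Q)^\beta$, since otherwise we could replace them by $Q$. Hence $\nu_j=\sum_{S\in\mathcal U_j}\ell(S)^{-\alpha}\one_S\,dx$ satisfies
\[
\nu_j(Q)\leq\min\big\{r_j^\beta,\ \ell(Q)^\beta,\ \ell(Q)^dr_{j+1}^{-\alpha}\big\}\quad\text{for }Q\in\D.
\]
Use the first bound when $r_j\leq\ell(Q)$, the third when $r_{j+1}\geq\ell(Q)$, and the second for the one remaining index, if there is one. This gives $\sum_j\nu_j(Q)\leq C\ell(Q)^\beta$. So $\nu=\nu_1+\dots+\nu_K$ satisfies \eqref{admissible} uniformly in $K$. But $I_\alpha\nu_j\geq c>0$ on $E$ for each $j$, and therefore $\int\chi I_\alpha\nu\,d\mu\geq cK\mu(E)\to\infty$.

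\emph{First order operators.} Let $m=1$, and let $T_e\subset\R^d$ be the orthogonal complement of the kernel of $\xi\mapsto L(\xi)e$. The equation $L(e\mu)=0$ says that the derivatives of $\mu$ along $T_e$ vanish. Every solution is thus locally the product of Lebesgue measure on $T_e$ with a measure on $T_e^\perp$, and Lebesgue measure on $T_e$ is itself a solution. Hence
\begin{align}\label{rank}
\kappa(L)=\min_{|e|=1}\operatorname{rank}\big(\xi\mapsto L(\xi)e\big).
\end{align}
If $d-\alpha=\kappa(L)$, let $\mu$ be Lebesgue measure on a subspace $T_e$ of this dimension, let $\chi(0)=1$, and let $\nu$ run through mollifications of $\chi\mu$. These satisfy \eqref{admissible} uniformly. Since $\iint|x-y|^{\alpha-d}\chi(x)\chi(y)\,d\mu(x)\,d\mu(y)=\infty$, lower semicontinuity gives $\int\chi I_\alpha\nu\,d\mu\to\infty$.

Finally, $\dd$ has constant rank. For an $l$-covector $e\neq0$ the kernel of $\xi\mapsto\xi\wedge e$ has dimension at most $l$, with equality when $e$ is simple. By \eqref{rank}, $\kappa(\dd)=d-l$ on $l$-forms, which gives the last assertion.
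\end{proof}

\begin{remark}\label{dimension}
Let $L$ be cocancelling and of constant rank, with $\kappa(L)<d$. The proof above shows that Theorem \ref{atomic} is false for $\kappa(L)<\beta\leq d$. Spector and Stolyarov \cite{SS} proved that a measure in $DS_\beta$ does not charge sets of dimension less than $\beta$. Together with Theorem \ref{atomic} and the measures $F=e\chi\mu+f$ constructed above, this shows that $\kappa(L)$ is the infimum of the dimensions of the sets charged by finite $L$-free measures on $\R^d$. Thus $\kappa(L)$, which we defined using only non-negative measures, equals the dimension studied in \cite{SS}.
\end{remark}

\end{document}
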